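\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hs}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the catalytic distillation of reversible entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that asymptotic reversibility of entanglement does not reduce to lossless processing of a single copy, or of a finite block, even if unlimited pure entanglement can be borrowed. A state of rank six in $\mathbb{C}^{6}\otimes\mathbb{C}^{12}$ is constructed whose distillable entanglement and entanglement cost both equal $5/6$. Every separable operation on $n$ copies of it and an arbitrary pure auxiliary state yields net coherent information at most $5n/6-\delta$, where $\delta>0$ depends neither on $n$ nor on the auxiliary state and its dimension. This answers a question of Dong, Song, Ye and Wang in the negative.

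The proof is based on a general necessary condition for lossless catalytic distillation, in which the catalyst does not appear.
\end{abstract}

\section{Introduction}

The entanglement of a bipartite quantum state is measured operationally by two asymptotic rates. The entanglement cost $E_C$ is the number of Bell pairs per copy needed to prepare the state by local operations and classical communication (LOCC). The distillable entanglement $E_D\leq E_C$ is the number of Bell pairs per copy that can be recovered from it \cite{BDSW,HHT}. A state is called \emph{reversible} if the two rates coincide. All pure states are reversible \cite{BBPS}, mixed states in general are not \cite{VC,VWW}, and the description of the reversible states is an old problem of the theory.

Since 1998 it has been expected that a mixed state can be reversible only if it conceals pure states which the parties are able to recover from one copy. This expectation was formulated in successively weaker forms in \cite{HHH}, \cite{LT} and \cite{CFH}, the last form being that the state is \emph{LOCC-flagged}. Recently Dong, Song, Ye and Wang \cite{DSYW} proved that the cost of every reversible state equals its entanglement of formation, and that reversible states with a local dimension at most three are LOCC-flagged (for a qubit see also \cite{ZS}). They also constructed a reversible state in $\mathbb{C}^{11}\otimes\mathbb{C}^{34}$ for which LOCC processing of any finite block, followed by hashing, loses entanglement with any fixed pure catalyst. In their example, however, the loss tends to zero as the dimension of the catalyst grows, already for one copy. The single-copy picture thus survived in a catalytic form, and \cite{DSYW} ends with the question: does every reversible state approach its full rate on one copy with the help of pure catalysts of increasing dimension?

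We show that the answer is negative (Theorem \ref{main}). The loss for our state is bounded below by one positive constant for all block lengths and all pure auxiliary states. This remains true if the auxiliary state may be consumed, its entanglement being deducted, and if LOCC is enlarged to separable operations.

Our argument has a parallel in the method by which Holevo and Shirokov \cite{HS} studied coincidence of the entanglement-assisted and unassisted capacities of a channel. They write the gap between the two quantities as the amount of $\chi$-quantity destroyed by the complementary channel, so that coincidence implies reversibility of that channel and hence a rigid structure. The loss in distillation has the same form. Here, however, the gap is only assumed to tend to zero while the dimension tends to infinity, so we need a stable argument which is free of the dimension. It is obtained in Section 3 by complex interpolation, a technique developed for recovery inequalities in \cite{W,JRSWW}. The result is a necessary condition for lossless catalytic distillation of an arbitrary state.

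In Section 4 we define the state and prove its reversibility by an explicit protocol. In Section 5 we show that it violates the necessary condition. The Appendix contains the inequality for analytic functions used in Section 3.

\section{Preliminaries}

All Hilbert spaces are finite-dimensional, and the von Neumann entropy $H$ is measured in bits. We write $[\psi]=|\psi\rangle\langle\psi|$, and $\|\cdot\|_1$, $\|\cdot\|_2$ denote the trace and Hilbert--Schmidt norms. The entanglement of a unit vector $\psi\in\Hs_A\otimes\Hs_B$ is $E(\psi)=H(\Tr_B[\psi])$. The entanglement of formation $E_F(\rho)$ is the minimum of $\sum_x\pi_xE(\psi_x)$ over all ensembles with $\sum_x\pi_x[\psi_x]=\rho$. One has \cite{BDSW,HHT}
\begin{equation}\label{chain}
E_D(\rho)\leq E_C(\rho)\leq E_F(\rho).
\end{equation}

The rate achieved by hashing in the better direction \cite{DW} is the \emph{coherent information}
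\[
I_c(\sigma)=\max\{H(\sigma_A),H(\sigma_B)\}-H(\sigma).
\]
We extend it to positive operators by $I_c(p\sigma)=pI_c(\sigma)$, $p\geq0$. The extension is subadditive by concavity of the conditional entropy.

A \emph{separable instrument} is a finite family $\mathcal{K}=\{K_t\otimes L_t\}$ of product operators, with arbitrary output spaces $\Hs_{A'},\Hs_{B'}$, such that $\sum_tK_t^*K_t\otimes L_t^*L_t=I$. Its yield at a state $\sigma$ is
\[
\bar I_c(\sigma,\mathcal{K})=\sum_tI_c\bigl((K_t\otimes L_t)\sigma(K_t\otimes L_t)^*\bigr).
\]
We define the \emph{catalytic yield} of a state $\rho$ as
\begin{equation}\label{Q}
Q(\rho)=\sup_{\kappa,\,\mathcal{K}}\ \bigl\{\bar I_c(\rho\otimes[\kappa],\mathcal{K})-E(\kappa)\bigr\},
\end{equation}
where $\kappa$ runs over bipartite unit vectors of all finite dimensions.

Every LOCC channel, and every limit of LOCC channels with a given output space, is obtained from a separable instrument by forgetting the outcome. By subadditivity, forgetting cannot increase the yield. Replacing negative values of $I_c$ by zero does not change (\ref{Q}), since any outcome can be followed by preparation of a product state. Thus $Q(\rho)$ bounds from above the net yield considered in \cite{DSYW}. It covers catalysts that are returned exactly, because $I_c(\sigma\otimes[\kappa])=I_c(\sigma)+E(\kappa)$, as well as embezzling states \cite{vDH} and all other pure states which are altered by the protocol.

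\begin{proposition}\label{block}
For arbitrary states $\rho$ and $\sigma$ one has $Q(\rho\otimes\sigma)\leq Q(\rho)+E_F(\sigma)$.
\end{proposition}

\textbf{Proof.} Let $\{r_y,\phi_y\}$ be an ensemble attaining $E_F(\sigma)$. By subadditivity and (\ref{Q}),
\begin{align*}
\bar I_c(\rho\otimes\sigma\otimes[\kappa],\mathcal{K})
&\leq\sum_yr_y\,\bar I_c(\rho\otimes[\phi_y\otimes\kappa],\mathcal{K})\\
&\leq Q(\rho)+\sum_yr_yE(\phi_y)+E(\kappa).\qquad\square
\end{align*}

The connection with \cite{HS} is as follows. Let $\chi(\{\pi_x,\rho_x\})=H(\sum_x\pi_x\rho_x)-\sum_x\pi_xH(\rho_x)$. For an ensemble of pure states with the average state $\rho$,
\begin{equation}\label{hs}
\sum_x\pi_xE(\psi_x)-\bigl(H(\rho_B)-H(\rho)\bigr)=\chi(\{\pi_x,[\psi_x]\})-\chi(\{\pi_x,\Tr_A[\psi_x]\}).
\end{equation}
This is the identity of \cite{HS} for the channel $\Tr_B$: the left side is the excess of its quantum mutual information over its output $\chi$-quantity, and the right side is the $\chi$-quantity lost in the complementary channel $\Tr_A$. If (\ref{hs}) vanishes, then by Petz's theorem \cite{P} Bob can reconstruct Alice's part of every $\psi_x$ from his own part. Lemma \ref{stab} below is a stable version of this conclusion, which also takes into account a preceding separable instrument.

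\section{A necessary condition for lossless catalytic distillation}

Let $\rho=\sum_{x=1}^m\pi_x[\psi_x]$, $\pi_x>0$, be a state in $\Hs_A\otimes\Hs_B$. Fix Schmidt decompositions
\[
\psi_x=\sum_i\sqrt{\lambda_{xi}}\;a_{xi}\otimes b_{xi},\qquad\lambda_{xi}>0.
\]
For positive operators $M$ in $\Hs_A$ and $N$ in $\Hs_B$ put
\[
\alpha_x=\sum_i\lambda_{xi}\langle a_{xi}|M|a_{xi}\rangle,\qquad
\beta_x=\sum_i\lambda_{xi}\langle b_{xi}|N|b_{xi}\rangle .
\]
We call the label $x$ \emph{active} if $\alpha_x\beta_x>0$. We say that the pair $(M,N)$ is \emph{of type B} if for any active $x,y$ there is a number $c_{xy}$ such that for all $i,k$
\begin{equation}\label{type}
\begin{array}{c}
\overline{\langle b_{xi}|N|b_{yk}\rangle}=c_{xy}\,\langle a_{xi}|M|a_{yk}\rangle,\\[4pt]
\text{and both sides vanish if }\lambda_{xi}\neq\lambda_{yk}.
\end{array}
\end{equation}
Pairs \emph{of type A} are defined by interchanging the parties. Taking $x=y$, $i=k$ and summing with the weights $\lambda_{xi}$, we see that $c_{xx}>0$. Hence for a pair of either type and any active $x$
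\begin{equation}\label{diag}
Ma_{xi}\neq0\quad\Longleftrightarrow\quad Nb_{xi}\neq0 .
\end{equation}

\begin{theorem}\label{nec}
One has $Q(\rho)\leq\sum_x\pi_xE(\psi_x)$. If equality holds, then there is a finite family of pairs $(M_t,N_t)$, each of type A or of type B, such that
\[
\sum_tM_t\otimes N_t=I_A\otimes I_B .
\]
\end{theorem}

The supremum in (\ref{Q}) is not assumed to be attained, and the conclusion refers to one copy of $\rho$ without a catalyst.

The proof uses the following lemma. We identify a bipartite vector with its matrix of coefficients in fixed bases, so that $K\otimes L$ acts as $\Psi\mapsto K\Psi L^\top$. A bar denotes entrywise conjugation, and $\widehat X=X/\|X\|_2$. Let $\mu$ be the probability measure
\[
\mu(ds)=\frac{\pi\,ds}{2(\cosh\pi s+1)},\qquad s\in\mathbb{R}.
\]

\begin{lemma}\label{stab}
Let $\{\pi_x,\Psi_x\}$ be a finite ensemble of pure states with the average state $\sigma$. Write $\Psi_x=U_x\Omega_x^{1/2}V_x^\top$, where $U_x,V_x$ are isometries and $\Omega_x>0$ is diagonal. Let $\mathcal{K}=\{K_t\otimes L_t\}$ be a separable instrument, and put
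\begin{gather*}
\Delta=\sum_x\pi_xE(\Psi_x)-\bar I_c(\sigma,\mathcal{K}),\\
X_{xt}(s)=K_tU_x\Omega_x^{(1+is)/2},\qquad Y_{xt}(s)=L_tV_x\Omega_x^{(1+is)/2},\\
q_{xt}=\pi_x\|X_{xt}(0)\|_2^2\,\|Y_{xt}(0)\|_2^2 .
\end{gather*}
Then $\Delta\geq0$, and there are isometries $W_t(s)$, not depending on $x$, and unit vectors $e_{xt}$, not depending on $s$, such that
\begin{equation}\label{stab-ineq}
\sum_{x,t:\,q_{xt}>0}q_{xt}\int d_{xt}(s)^2\,\mu(ds)\leq4\Delta .
\end{equation}
Here for each $t$ either
\begin{equation}\label{d}
d_{xt}(s)=\bigl\|W_t(s)\,\overline{\widehat Y_{xt}(0)}-\widehat X_{xt}(s)\otimes e_{xt}\bigr\|_2\quad\text{for all }x,
\end{equation}
or the same formula holds with $X$ and $Y$ interchanged.
\end{lemma}

\textbf{Proof of the theorem.} Let $\kappa=\sum_l\sqrt{\gamma_l}\,|l\rangle|l\rangle$, where we may assume that $\gamma=\mathrm{diag}(\gamma_l)>0$. Let $\mathcal{K}$ be a separable instrument acting on $\rho\otimes[\kappa]$. We apply Lemma \ref{stab} to $\Psi_x=\psi_x\otimes\kappa$, for which $\Omega_x=\mathrm{diag}(\lambda_{xi})\otimes\gamma$ and
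\[
\Delta=\sum_x\pi_xE(\psi_x)-\bigl\{\bar I_c(\rho\otimes[\kappa],\mathcal{K})-E(\kappa)\bigr\}.
\]
The first assertion follows from $\Delta\geq0$.

For a pair $(M,N)$ define the matrices
\begin{align*}
\mathsf{A}_{xy}(s)&=\bigl(\lambda_{xi}^{(1-is)/2}\lambda_{yk}^{(1+is)/2}\langle a_{xi}|M|a_{yk}\rangle\bigr)_{ik},\\
\mathsf{B}_{xy}(s)&=\bigl(\lambda_{xi}^{(1-is)/2}\lambda_{yk}^{(1+is)/2}\langle b_{xi}|N|b_{yk}\rangle\bigr)_{ik},
\end{align*}
and put
\[
D_B(M,N)=\sum_{x,y}\min_{|c|\leq1}\int\bigl\|\sqrt{\alpha_x\alpha_y}\;\overline{\mathsf{B}_{xy}(0)}-c\sqrt{\beta_x\beta_y}\;\mathsf{A}_{xy}(s)\bigr\|_1\,\mu(ds).
\]
Define $D_A$ by interchanging the parties, and let $D=\min\{D_A,D_B\}$. The function $D$ is continuous and homogeneous of degree one in each of $M,N$. The terms in which $x$ or $y$ is inactive vanish.

If $D_B(M,N)=0$, then for active $x,y$ there is a number $c_{xy}$ such that
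\[
\overline{\langle b_{xi}|N|b_{yk}\rangle}=c_{xy}\,(\lambda_{yk}/\lambda_{xi})^{is/2}\,\langle a_{xi}|M|a_{yk}\rangle
\]
for all $i,k$ and all real $s$. The left side does not depend on $s$, so (\ref{type}) holds. Thus $D(M,N)=0$ implies that $(M,N)$ is of type A or B.

We now remove the catalyst. Denoting by $\Tr_C$ the partial trace over the index $l$, put
\[
M_t=\Tr_C\bigl[K_t^*K_t(I\otimes\gamma)\bigr],\qquad N_t=\Tr_C\bigl[L_t^*L_t(I\otimes\gamma)\bigr].
\]
These operators are positive and $\sum_tM_t\otimes N_t=I$. The factors $\gamma^{\pm is/2}$ cancel under $\Tr_C$, so for the pair $(M_t,N_t)$ we have
\begin{gather*}
\Tr_C\,X_{xt}(s)^*X_{yt}(s)=\mathsf{A}_{xy}(s),\qquad \Tr_C\,Y_{xt}(s)^*Y_{yt}(s)=\mathsf{B}_{xy}(s),\\
\|X_{xt}(s)\|_2^2=\alpha_x,\qquad\|Y_{xt}(s)\|_2^2=\beta_x .
\end{gather*}
Suppose that (\ref{d}) holds for the outcome $t$, and let $x,y$ be active. For matrices of unit Hilbert--Schmidt norm, $\|\xi^*\xi'-\eta^*\eta'\|_1\leq\|\xi-\eta\|_2+\|\xi'-\eta'\|_2$. Since $W_t(s)$ is an isometry, this gives
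\[
\bigl\|\,\overline{\widehat Y_{xt}(0)^*\widehat Y_{yt}(0)}-\langle e_{xt}|e_{yt}\rangle\,\widehat X_{xt}(s)^*\widehat X_{yt}(s)\bigr\|_1\leq d_{xt}(s)+d_{yt}(s).
\]
Apply $\Tr_C$, which does not increase the trace norm, and multiply by $\sqrt{\alpha_x\beta_x\alpha_y\beta_y}$. We obtain
\[
D(M_t,N_t)\leq\sum_{x,y\ \mathrm{active}}\sqrt{\frac{q_{xt}\,q_{yt}}{\pi_x\pi_y}}\int\bigl(d_{xt}(s)+d_{yt}(s)\bigr)\,\mu(ds).
\]
For the remaining outcomes the same bound follows by using $D_A$. Since $\sum_tq_{yt}=\pi_y$, the Cauchy--Schwarz inequality and (\ref{stab-ineq}) imply
\begin{equation}\label{sumD}
\sum_tD(M_t,N_t)\leq4m\sqrt{\Delta}\,\sum_x\pi_x^{-1/2}.
\end{equation}
The catalyst enters the right side only through $\Delta$.

Assume now that $Q(\rho)=\sum_x\pi_xE(\psi_x)$, and take a sequence of catalysts and instruments with $\Delta\to0$. Let $d=\dim\Hs_A\otimes\Hs_B$. For each member of the sequence, assign the weight $\Tr M_t\,\Tr N_t/d$ to the pair $(M_t/\Tr M_t,N_t/\Tr N_t)$, omitting zero terms. This gives probability measures $\nu$ on the compact set of pairs of density operators in $\Hs_A$ and $\Hs_B$, with $\int M\otimes N\,d\nu=I/d$. By (\ref{sumD}), $\int D\,d\nu\to0$. A weak limit point of these measures is therefore supported by the compact set $\{D=0\}$. Hence $I/d$ is a finite convex combination of operators $M\otimes N$ with $D(M,N)=0$. $\square$

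\medskip
\textbf{Proof of the lemma.} For complex $z$ put $\Psi_x(z)=U_x\Omega_x^{(1+z)/2}V_x^\top$ and
\[
\zeta_t(z)=\sum_x\sqrt{\pi_x}\,(K_t\otimes L_t)\Psi_x(z)\otimes|x\rangle\ \in\ \Hs_{A'}\otimes\Hs_{B'}\otimes\Hs_E,
\]
where $\{|x\rangle\}$ is an orthonormal basis of $\Hs_E$. The vector $\zeta_t=\zeta_t(0)$ purifies the unnormalized output for the outcome $t$. Let $\sigma_t^A,\sigma_t^B,\sigma_t^E$ be its marginals. All powers of these operators are taken on their supports. If the maximum in the definition of $I_c$ for this output is attained at Bob's side, put
\[
f_t(z)=\bigl\langle\zeta_t\big|(\sigma_t^B)^{-z/2}\otimes(\sigma_t^E)^{z/2}\big|\zeta_t(z)\bigr\rangle .
\]
Otherwise use $\sigma_t^A$ in place of $\sigma_t^B$. We write the formulas for the first case, the second being symmetric.

The function $f=\sum_tf_t$ is entire and bounded in the strip $0\leq\mathrm{Re}\,z\leq1$, and $f(0)=1$. We have
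\[
f_t'(0)=\tfrac12\bigl(\Tr\,\sigma_t^E\ln\sigma_t^E-\Tr\,\sigma_t^B\ln\sigma_t^B\bigr)+\langle\zeta_t|\zeta_t'(0)\rangle .
\]
The first term is $\frac{\ln2}{2}$ times the coherent information of the unnormalized output. By completeness of the instrument, the second terms add up to $\sum_x\pi_x\langle\Psi_x|\Psi_x'(0)\rangle=-\frac{\ln2}{2}\sum_x\pi_xE(\Psi_x)$. Therefore
\begin{equation}\label{der}
f'(0)=-\tfrac{\ln2}{2}\,\Delta .
\end{equation}

On the line $z=is$ the vectors $\Psi_x(z)$ have unit norm, so $\sum_t\|\zeta_t(is)\|^2=1$ and
\[
|f(is)|\leq\sum_t\|\zeta_t\|\,\|\zeta_t(is)\|\leq1 .
\]

Consider the line $z=1+is$. The $B'$-marginal of the vector
\[
\bigl((\sigma_t^B)^{(-1+is)/2}\otimes(\sigma_t^E)^{-is/2}\bigr)\zeta_t
\]
is a projector. Regarded as a matrix with columns indexed by $B'$ and rows indexed by $A'E$, this vector is thus a partial isometry $w_t(s)$. Put
\[
p_{xt}=\langle x|\sigma_t^E|x\rangle,\qquad(\sigma_t^E)^{1/2}|x\rangle=\sqrt{p_{xt}}\;e_{xt},
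\]
where $e_{xt}$ is a unit vector, chosen arbitrarily if $p_{xt}=0$. Both $\{p_{xt}\}$ and $\{q_{xt}\}$ are probability distributions, and $q_{xt}=0$ implies $p_{xt}=0$. Since
\[
K_t\Psi_x(1+is)L_t^\top=X_{xt}(s)\,Y_{xt}(0)^\top ,
\]
we get
\begin{align*}
f_t(1+is)&=\sum_x\sqrt{\pi_xp_{xt}}\;\Tr\bigl[w_t(s)^*\,(X_{xt}(s)\otimes e_{xt})\,Y_{xt}(0)^\top\bigr]\\
&=\sum_{x:\,q_{xt}>0}\sqrt{p_{xt}q_{xt}}\;\Tr\,\xi_{xt}(s)^*\eta_{xt}(s).
\end{align*}
Here
\[
\xi_{xt}(s)=W_t(s)\overline{\widehat Y_{xt}(0)},\qquad\eta_{xt}(s)=\widehat X_{xt}(s)\otimes e_{xt},
\]
and $W_t(s)=w_t(s)\oplus(I-w_t(s)^*w_t(s))$ is an isometry into $(\Hs_{A'}\otimes\Hs_E)\oplus\Hs_{B'}$. The matrix $\eta_{xt}(s)$ takes values in the first summand. Both $\xi_{xt}(s)$ and $\eta_{xt}(s)$ have unit Hilbert--Schmidt norm. It follows that $|f(1+is)|\leq\sum_{x,t}\sqrt{p_{xt}q_{xt}}\leq1$ and
\[
2\,\mathrm{Re}\,(1-f(1+is))=\sum_{x,t:\,q_{xt}>0}\bigl\|\sqrt{q_{xt}}\,\xi_{xt}(s)-\sqrt{p_{xt}}\,\eta_{xt}(s)\bigr\|_2^2 .
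\]
By Lemma \ref{strip} in the Appendix and (\ref{der}), the integral of this expression with respect to $\mu$ is at most $\Delta\ln2$. In particular, $\Delta\geq0$. Finally, for unit $\xi,\eta$,
\[
\sqrt q\,\|\xi-\eta\|_2\leq\|\sqrt q\,\xi-\sqrt p\,\eta\|_2+|\sqrt p-\sqrt q|\leq2\|\sqrt q\,\xi-\sqrt p\,\eta\|_2,
\]
which gives (\ref{stab-ineq}). $\square$

\section{A reversible state of rank six}

Let Alice hold a qubit $A_1$ and a qutrit $A_2$. Let Bob hold a qubit $B_1$, a flag qubit $F$ and a qutrit $B_2$. With $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$, put
\[
u_1=|0\rangle,\qquad u_2=|+\rangle,\qquad w_1=|1\rangle,\qquad w_2=|-\rangle,
\]
so that $w_j\perp u_j$. Define two states of $A_2B_2$:
\[
\varphi_0=\tfrac1{\sqrt2}|00\rangle+\tfrac1{\sqrt2}|11\rangle,\qquad
\varphi_1=\tfrac1{\sqrt2}|00\rangle+\tfrac12|11\rangle+\tfrac12|22\rangle .
\]
In the order $A_1,B_1,F,A_2B_2$, consider four \emph{signals} and two \emph{decoys}:
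\begin{align*}
\psi_{jc}&=u_j\otimes u_j\otimes|c\rangle\otimes\varphi_c,\qquad j\in\{1,2\},\ c\in\{0,1\},\\
\tau_1&=w_1\otimes w_2\otimes|+\rangle\otimes|00\rangle,\\
\tau_2&=w_2\otimes w_1\otimes|-\rangle\otimes|00\rangle .
\end{align*}
Their uniform mixture
\begin{equation}\label{state}
\rho_*=\frac16\Bigl(\sum_{j,c}[\psi_{jc}]+[\tau_1]+[\tau_2]\Bigr)
\end{equation}
is a state of rank six in $\mathbb{C}^6\otimes\mathbb{C}^{12}$. Since $E(\varphi_0)=1$ and $E(\varphi_1)=3/2$, the average entanglement of this ensemble is $5/6$.

Bob needs the flag in the basis $\{|0\rangle,|1\rangle\}$ to know which $\varphi_c$ is present, and in the basis $\{|+\rangle,|-\rangle\}$ to reject the decoys. The vectors $w_1\otimes w_2$ and $w_2\otimes w_1$ span the orthogonal complement of $u_1\otimes u_1$ and $u_2\otimes u_2$. Such pairs of two-qubit subspaces are known to resist separable discrimination, see \cite{DFXY,CDH}.

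On many copies the conflict can be avoided by making the entangled part independent of the flags before they are measured. The idea of aligning components without identifying them is also used in \cite{DSYW}. We implement it by a linear hash, in the spirit of state merging \cite{HOW}.

\begin{proposition}\label{rev}
$E_D(\rho_*)=E_C(\rho_*)=E_F(\rho_*)=5/6$.
\end{proposition}

\textbf{Proof.} By (\ref{chain}) it is enough to distill at the rate $5/6$. Fix $0<\varepsilon<1/6$, take $n$ copies, and put $k=\lfloor(1/6-\varepsilon)n\rfloor$. Let $G$ be a $k\times n$ matrix over $\mathbb{F}_2$, to be chosen below.

We identify binary strings of length $n$ with subsets of $\{1,\dots,n\}$. A basis vector of $n$ qutrits is written as $|s,z\rangle$, where $s$ is the set of positions with a nonzero value and $z\subseteq s$ is the set of positions with the value $2$.

Fix the sequence of ensemble members emitted by the source. Let $S$ be the set of signal positions, and let $S_1\subseteq S$ consist of those with $c=1$. The state of $A_2^nB_2^n$ is
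\[
2^{-|S|/2}\sum_{s\subseteq S}2^{-|s\cap S_1|/2}\sum_{z\subseteq s\cap S_1}|s,z\rangle|s,z\rangle ,
\]
and it is in a tensor product with the state of $A_1^nB_1^nF^n$.

\emph{Step 1.} Alice applies the operators
\[
K_r|s,z\rangle=2^{-n/2}(-1)^{r\cdot z}|s\rangle|Gz\rangle,\qquad r\in\mathbb{F}_2^n,
\]
which satisfy $\sum_rK_r^*K_r=I$. She announces $r$, and Bob cancels the phase $(-1)^{r\cdot z}$ using his copy of $z$.

\emph{Step 2.} For $T\subseteq\{1,\dots,n\}$ let $\mathcal{L}_T$ be the span of the columns of $G$ indexed by $T$. For $h\in\mathcal{L}_T$ consider the normalized uniform superposition of the vectors $|z\rangle$ with $z\subseteq T$ and $Gz=h$. These superpositions are orthonormal. Hence there is an isometry $R_T$ mapping each of them to $|h\rangle|0\rangle$, where the second factor is an ancilla. Bob applies to $F^nB_2^n$ the isometry
\[
|c\rangle|s,z\rangle\mapsto|c\rangle|s\rangle\,R_{s\cap c}|z\rangle,\qquad c\in\mathbb{F}_2^n .
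\]
Since $s\subseteq S$, we have $s\cap c=s\cap S_1$ whatever the flag values at the decoy positions are. So the state of $A_1^nB_1^nF^n$, including the superpositions $|\pm\rangle$ of the decoy flags, factors out unchanged. The fibres of a linear map have equal size, so the remaining registers, apart from the ancilla, are in the state
\begin{equation}\label{out}
2^{-|S|/2}\sum_{s\subseteq S}|s\rangle|s\rangle\otimes\Phi(\mathcal{L}_{s\cap S_1}),\qquad
\Phi(\mathcal{L})=|\mathcal{L}|^{-1/2}\sum_{h\in\mathcal{L}}|h\rangle|h\rangle .
\end{equation}

\emph{Step 3.} At each position Bob measures $F$ in the basis $\{|+\rangle,|-\rangle\}$. The parties then test $A_1B_1$ locally for $w_1\otimes w_2$ if the result is $+$, and for $w_2\otimes w_1$ if it is $-$. A decoy always passes both local tests, and a signal never passes both. Thus the parties learn $S$ without disturbing (\ref{out}).

If every $\mathcal{L}_{s\cap S_1}$ in (\ref{out}) is replaced by $\mathbb{F}_2^k$, the result is $|S|+k$ Bell pairs in known registers. The overlap of (\ref{out}) with this vector is at least the probability that $\mathcal{L}_{s\cap S_1}=\mathbb{F}_2^k$ for a uniformly random $s\subseteq S$.

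When we also average over the source, $T=s\cap S_1$ contains each position independently with probability $1/6$. For a uniformly random $G$, the union bound over nonzero linear functionals gives $\Pr\{\mathcal{L}_T\neq\mathbb{F}_2^k\}\leq2^{k-|T|}$ for each $T$. By the law of large numbers, there are matrices $G$ for which the average overlap tends to one. Also $|S|\geq(2/3-\varepsilon)n$ with probability tending to one. Hence the rate $5/6-2\varepsilon$ is achievable for every $\varepsilon$. $\square$

\section{On non-attainability of the rate with catalysts}

\begin{theorem}\label{main}
The state $\rho_*$ defined by (\ref{state}) is reversible, with $E_D(\rho_*)=E_C(\rho_*)=5/6$, and there is $\delta>0$ such that
\[
Q(\rho_*^{\otimes n})\leq\tfrac56\,n-\delta\qquad\text{for all }n\geq1 .
\]
\end{theorem}

\textbf{Proof.} By Propositions \ref{block} and \ref{rev},
\[
Q(\rho_*^{\otimes n})\leq Q(\rho_*)+\tfrac56(n-1).
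\]
So it is enough to show that $Q(\rho_*)<5/6$, and then to take $\delta=5/6-Q(\rho_*)$.

We apply Theorem \ref{nec} to the ensemble (\ref{state}), with the following Schmidt decompositions. The signal $\psi_{jc}$ has Schmidt vectors $|u_j,v\rangle$ in $A_1A_2$ and $|u_j,c,v\rangle$ in $B_1FB_2$. Their weights are $(\frac12,\frac12)$ for $c=0$, $v=0,1$, and $(\frac12,\frac14,\frac14)$ for $c=1$, $v=0,1,2$. The decoy $\tau_k$ has Schmidt vectors $|w_k,0\rangle$ and $|w_{3-k},\pm,0\rangle$, with weight $1$.

Consider the linear functional on operators defined by
\[
\ell(M\otimes N)=\langle u_1,1|M|u_2,1\rangle\,\langle w_1,0,0|N|w_2,0,0\rangle .
\]
We have $\ell(I)=\langle u_1|u_2\rangle\langle w_1|w_2\rangle=-1/2$. By Theorem \ref{nec}, it remains to prove that $\ell(M\otimes N)=0$ for every pair of type A or B.

Assume that $(M,N)$ is such a pair and that $\ell(M\otimes N)\neq0$. Positivity of $M$ gives
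\begin{equation}\label{level1}
\langle u_j,1|M|u_k,1\rangle\neq0\qquad\text{for all }j,k\in\{1,2\}.
\end{equation}
In particular, $\alpha_x>0$ for all four signals. Hence a signal is inactive only if $N$ annihilates all of its Schmidt vectors on Bob's side.

We show first that
\begin{equation}\label{flag}
\langle u_j,0,0|N|u_k,1,0\rangle=0\qquad\text{for all }j,k.
\end{equation}
Let $x$ and $y$ be the labels of $\psi_{j0}$ and $\psi_{k1}$. If one of them is inactive, (\ref{flag}) is clear. Suppose that both are active. The nonzero matrix element (\ref{level1}) connects Schmidt vectors of weights $\frac12$ and $\frac14$. This is impossible for type A, and for type B it forces $c_{xy}=0$ in (\ref{type}), which gives (\ref{flag}).

Since $u_1,u_2$ span the qubit, (\ref{flag}) means that the compression of $N$ to the level $0$ of $B_2$ has the form
\[
N_0\otimes|0\rangle\langle0|_F+N_1\otimes|1\rangle\langle1|_F,
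\]
where $N_0,N_1$ are positive operators on $B_1$. By assumption $\langle w_1|N_0|w_2\rangle\neq0$, so
\begin{equation}\label{alive}
N_0w_1\neq0,\qquad N_0w_2\neq0 .
\end{equation}
It follows that $\beta_x>0$ for both decoys.

Choose $j$ with $N_0u_j\neq0$. Then $\psi_{j0}$ is active, and (\ref{diag}) gives $\langle u_j,0|M|u_j,0\rangle>0$. Since $w_1,w_2$ span the qubit, there is $k$ such that
\[
\langle u_j,0|M|w_k,0\rangle\neq0 .
\]
Hence the decoy $\tau_k$ is active. The last matrix element connects Schmidt vectors of weights $\frac12$ and $1$, so the pair cannot be of type A.

Thus it is of type B. Since the weights $\frac12$ and $1$ differ, (\ref{type}) gives
\[
0=\langle u_i,0,0|N|w_{3-k},\pm,0\rangle=\tfrac1{\sqrt2}\langle u_i|N_0|w_{3-k}\rangle
\]
whenever $\psi_{i0}$ is active. The same equality is trivial if $\psi_{i0}$ is inactive. It therefore holds for $i=1,2$, so $N_0w_{3-k}=0$, in contradiction with (\ref{alive}). $\square$

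\begin{remark}
For pure outputs $I_c$ equals the entanglement. Theorem \ref{main} therefore shows that no separable instrument converts $\rho_*^{\otimes n}$ into known pure states with net average entanglement above $nE_C(\rho_*)-\delta$, whatever pure state is borrowed. By Proposition \ref{block} the same bound holds with a mixed auxiliary state, if its entanglement of formation is deducted. The theorem does not concern mixed catalysts that are returned correlated with the output and are not charged for. Such catalysts are known to simulate asymptotic protocols, see \cite{GKS}.
\end{remark}

\begin{remark}
The constant $\delta$ is obtained by compactness, and we have not estimated it. The difference $\frac56n-Q(\rho_*^{\otimes n})$ is nondecreasing by Proposition \ref{block}, and it is $o(n)$ by Proposition \ref{rev} and continuity of the entropy. We do not know whether it is unbounded. A description of all reversible states also remains open. Theorem \ref{main} shows that it cannot be given in terms of lossless processing of a finite block with pure catalysts, even in the limit of infinite catalyst dimension.
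\end{remark}

\section{Appendix: analytic functions in a strip}

The following is a standard consequence of the Poisson formula behind Hirschman's form of the three lines theorem \cite{H}, cf.\ \cite{JRSWW}.

\begin{lemma}\label{strip}
Let $f$ be an entire function which is bounded in the strip $0\leq\mathrm{Re}\,z\leq1$. If $f(0)=1$ and $|f|\leq1$ on both boundary lines, then
\[
\int\mathrm{Re}\,\bigl(1-f(1+is)\bigr)\,\mu(ds)\leq-\mathrm{Re}\,f'(0).
\]
\end{lemma}

\textbf{Proof.} The function $h=\mathrm{Re}\,(1-f)$ is harmonic, bounded in the strip and nonnegative on its boundary. For $0<\theta<1$ the Poisson formula reads
\[
h(\theta)=\frac{\sin\pi\theta}{2}\int\left(\frac{h(is)}{\cosh\pi s-\cos\pi\theta}+\frac{h(1+is)}{\cosh\pi s+\cos\pi\theta}\right)ds .
\]
Drop the first term, divide by $\theta$ and let $\theta\to0$. Since $h(0)=0$, the left side tends to $-\mathrm{Re}\,f'(0)$, and Fatou's lemma gives the assertion. $\square$

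\end{document}
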